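\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\PBr}{\mathsf{PBr}}
\newcommand{\comp}{\mathsf{C}}
\newcommand{\op}{\mathrm{op}}
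\newcommand{\R}{\mathbb{R}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hK}{\widehat{K}}

\begin{document}

\begin{center}
\textbf{\LARGE Little Bundles Algebras with Arbitrary Target}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The operad $E_n^T$ consists of little $n$-disks with a map from their complement to a space $T$. Müller and Woike showed that its categorical algebras for $n=2$ and $T=BG$ are braided $G$-crossed categories. We determine its algebras in $(\infty,m)$-categories for all $n$, $m$ and $T$: they are the $(n-1)$-surjective functors from $T$ to $(\infty,n+m)$-categories. This contains the $G$-crossed delooping hypothesis of Jones, Penneys and Reutter, read as an equivalence of $(\infty,1)$-categories. We deduce that a map $S\to T$ exhibits $E_n^T$ as the enveloping operad of a relative loop space over $E_n^S$ if and only if it is $(n-1)$-connected. This gives generators and relations for the groupoid-valued operad $\Pi E_2^T$ for every connected $T$.
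\\[2ex]
\textbf{Keywords:} operad, braided crossed category, higher category, delooping, topological field theory
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a space $T$. An operation of the colored operad $E_n^T$ of Müller and Woike \cite{MW} is a configuration of little $n$-disks together with a map from their complement to $T$. Its colors are the restrictions of this map to the boundary spheres. For $n=2$ and $T=BG$, with $G$ a discrete group, one obtains the little bundles operad $E_2^G$. The main result of \cite[Theorems~4.11 and 4.13]{MW} presents its operad of fundamental groupoids $\Pi E_2^G$ by generators and relations, and identifies its categorical algebras with Turaev's braided $G$-crossed categories \cite{Turaev,Galindo}. The proof depends on asphericity, and the problem of presenting $E_2^T$ for other targets is left open in \cite[Section~5]{MW}.

Our main result (Theorem~\ref{thmdeloop}) removes the restrictions on the dimension, the target and the categorical level. For all $n\ge1$, $m\ge0$ and $T$ it gives an equivalence of $(\infty,1)$-categories
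\begin{equation}\label{eqintro}
\bigl\{E_n^T\text{-algebras in }(\infty,m)\text{-categories}\bigr\}
\;\simeq\;
\left\{\begin{array}{c}(\infty,n+m)\text{-categories }\cX\text{ with an}\\ (n-1)\text{-surjective functor }T\to\cX\end{array}\right\}.
\end{equation}
The algebra belonging to $T\to\cX$ assigns to $\varphi:\sph^{n-1}\to T$ the $(\infty,m)$-category of $n$-morphisms of $\cX$ with boundary $\varphi$.

From \eqref{eqintro} we obtain presentations of the operad itself. Given $S\to T$, the disks in $T$ with boundary in $S$ form an $E_n^S$-algebra. We show in Theorem~\ref{thmenv} that adjoining this algebra to $E_n^S$ in arity zero produces $E_n^T$ if and only if $S\to T$ is $(n-1)$-connected. Every connected $T$ receives a $1$-connected map from some $BG$, so this leads to generators and relations for $\Pi E_2^T$ with no assumption on the higher homotopy groups of $T$ (Theorem~\ref{thmpres}). A categorical $E_2^T$-algebra turns out to be a braided $G$-crossed category receiving a braided $G$-crossed functor from a fixed categorical group, which has $\pi_2(T,BG)$ as its group of isomorphism classes and $\pi_3(T)$ as its automorphism groups (Theorem~\ref{thmcat}). These last two theorems use the aspherical case from \cite{MW} as an input. Theorems~\ref{thmdeloop} and \ref{thmenv} do not.

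The closest earlier work besides \cite{MW} is by Jones, Penneys and Reutter \cite{JPR}, who identify braided $G$-crossed categories with tricategories equipped with a $1$-surjective functor from $BG$. Their Hypothesis~1.5 asks for the same statement for braided $G$-crossed higher categories, and they name the little bundles operad as a way to define these. Corollary~\ref{corjpr} proves this for the underlying $(\infty,1)$-categories. Their formulation also includes non-invertible transformations, which we do not treat. The cases $T=\ast$ and $n=1$ of \eqref{eqintro} are essentially contained in the work of Gepner and Haugseng \cite{GH}, and the right hand side is a special kind of flagged higher category in the sense of Ayala and Francis \cite{AF}. For $S=\ast$, the equivalence in Theorem~\ref{thmenv} is a form of non-abelian Poincaré duality \cite[Section~5.5.6]{HA}. Categories attached to a crossed module appear in \cite{SV} as input for state sums, and with a crossed braiding in \cite{GRW}. The latter are graded by the crossed module, whereas ours receive a functor from it (Example~\ref{excrossed}).

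The link between $E_n$ and Joyal's category $\Theta_n$ is well known \cite{Berger,AH,Barwick}. To carry the maps to $T$ across this link, we introduce a poset of subsets of $\R^n$, called wall systems, on which all gluing is strict. We compare it with $E_n^T$ in Section~\ref{secboxes} and with $\Theta_n$ in Section~\ref{sechigher}. The first comparison follows Lurie's method of approximating $\infty$-operads and his use of the Seifert--van Kampen theorem \cite[Sections~2.3.3 and 5.4.5]{HA}.

\subparagraph{Conventions and index of notation.}
We use $\infty$-categories and $\infty$-operads as in \cite{HTT,HA}. Limits, colimits, Kan extensions and algebras are meant in the homotopy coherent sense. A category is called contractible if its nerve is weakly contractible. For topological spaces, $\Map(K,T)$ is the Kan complex of maps $\Delta^\bullet\times K\to T$. A map is $k$-connected if its homotopy fibers are $(k-1)$-connected. A map $R_+\to H_+$ of finite pointed sets is inert if each element of $H$ has exactly one preimage. We use the following form of the Seifert--van Kampen theorem \cite[Theorem~A.3.1]{HA}.
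\begin{enumerate}[label=(SvK),leftmargin=*]
\item Let $p\mapsto U_p$ be a monotone map from a poset to the open subsets of a space $U$. If $\{p\mid z\in U_p\}$ is contractible for every $z\in U$, then $\colim_p U_p\to U$ is a weak equivalence.
\end{enumerate}

\begin{center}
\begin{tabular}{lll}
\textsc{Symbol}&\textsc{Explanation}&\textsc{Section}\\
$\Spc$, $\Cat_m$ & spaces and $(\infty,m)$-categories, with the Cartesian product & \ref{secdeloop}\\
$\Grpd$, $\Cat$ & $(2,1)$-categories of groupoids and of categories & \ref{secgenrel}\\
$\cO^T$ & version of $E_n^T$ containing both disks and boxes & \ref{secoperad}\\
$\cD_n$ & poset of wall systems in $\R^n$ & \ref{secwalls}\\
$K(u)$, $H(u)$, $\hK(u)$ & walls of $u$, set of holes of $u$, union of walls and holes & \ref{secwalls}\\
$\cD_n^T$ & wall systems with a map from the walls to $T$ & \ref{secalgwalls}\\
$\tau$, $\iota$ & the functors $\cD_n\to\Theta_n$ and $\Theta_{n-1}\to\Theta_n$ & \ref{sectheta}\\
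$\cO[A]$ & enveloping operad of an $\cO$-algebra $A$ & \ref{secchange}\\
$\PBr^{G,\cA}$ & parenthesized $G$-braids with constants from $\cA$ & \ref{secgenrel}
\end{tabular}
\end{center}

\section{Maps on complements of little boxes}\label{secboxes}

In this section we describe $E_n^T$-algebras in spaces by means of a poset. Throughout, $n\ge1$ and $T$ is any topological space.

\subsection{The auxiliary operad $\cO^T$}\label{secoperad}

A \emph{body} is either the unit disk $\disk^n$ or a box $\prod_{k=1}^n[a_k,b_k]$ with $a_k<b_k$. For bodies $\underline B=(B_1,\dots,B_r)$ and $B$, let $E(\underline B;B)$ be the space of tuples $g$ of maps $g_i:B_i\to B$ of the form $x\mapsto\lambda_ix+v_i$, $\lambda_i>0$, whose images have disjoint interiors. Put $\comp(g)=B\setminus\bigcup_ig_i(\mathring B_i)$. Let $W(\underline B;B)$ be the simplicial set whose $k$-simplices are pairs of continuous maps
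\[
g:\Delta^k\to E(\underline B;B),\qquad \xi:\{(s,x)\in\Delta^k\times B\mid x\in\comp(g(s))\}\to T .
\]
Restriction of $\xi$ along the $g_i$ and to $\partial B$ gives a map
\[
q:W(\underline B;B)\to\textstyle\prod_i\Map(\partial B_i,T)\times\Map(\partial B,T).
\]
The fibers of $q$ are the operations of a simplicial operad $\cO^T$ with colors $(B,\varphi:\partial B\to T)$. Operations are composed by composing the embeddings and gluing the maps to $T$. The full suboperad on the colors $(\disk^n,\varphi)$ is $E_n^T$. More precisely, it is the singular complex of the topological operad of \cite[Section~2]{MW}, by the definition of the topology there and the continuity of evaluation \cite[Appendix~A.1]{MW}.

Call $g$ \emph{separated} if the sets $g_i(B_i)$ are disjoint and lie in $\mathring B$. Write $E^\circ\subset E$ and $W^\circ\subset W$ for the separated configurations and their families.

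\begin{lemma}[Appendix~\ref{appop}]\label{lemfib}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $q$ is a Kan fibration.
\item The inclusion $W^\circ\subset W$ is a fiber homotopy equivalence over the target of $q$.
\item The map from $W^\circ$ to the product of $\operatorname{Sing}E^\circ$ and the target of $q$ is a Kan fibration. Taking centers is a homotopy equivalence from $E^\circ$ to the ordered configuration space $\Conf_r(\mathring B)$.
\end{enumerate}
\end{lemma}

We let the colors vary in families. Consider the category internal to simplicial sets whose objects form the disjoint union of the products $\prod_{i\in R}\Map(\partial B_i,T)$ over all finite families of bodies. Its morphisms from $(B_i)_{i\in R}$ to $(B'_h)_{h\in H}$ over $\alpha:R_+\to H_+$ are
\[
\prod_{h\in H}W\bigl((B_i)_{\alpha(i)=h};B'_h\bigr)\times\prod_{\alpha(i)=\ast}\Map(\partial B_i,T).
\]
By Lemma~\ref{lemfib}(a) its nerve is a Segal space, whose mapping spaces are those of the category of operators of $\cO^T$. It is our model for the $\infty$-operad $(\cO^T)^\otimes$.

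\begin{lemma}\label{lemunary}
All unary operations of $\cO^T$ are invertible. For each body $B$, the map from $\Map(\partial B,T)$ to the underlying $\infty$-category of $\cO^T$ is an equivalence. In particular, $E_n^T\to\cO^T$ is an equivalence of $\infty$-operads.
\end{lemma}

\begin{proof}
The space $E^\circ(B';B)$ is contractible, and the complements of its points are cylinders over $\partial B'$. So for every color $x$, Lemma~\ref{lemfib} shows that the space of unary operations from $x$ to a variable color on $B$ is contractible. Precomposition with a unary operation is therefore a map between two fibrations over $\Map(\partial B,T)$ with contractible total spaces, hence an equivalence on fibers. By the Yoneda lemma the operation is invertible. The contractible spaces just considered are then the homotopy fibers of the map in the second claim. Thus the full inclusion $E_n^T\to\cO^T$ is essentially surjective.
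\end{proof}

\subsection{Wall systems}\label{secwalls}

\begin{definition}
We define posets $\cD_n$ of \emph{wall systems} recursively. Each $u\in\cD_n$ has a closed set of \emph{walls} $K(u)\subset\R^n$ and a finite set $H(u)$ of open boxes, its \emph{holes}. The poset $\cD_0$ has one element, with no walls and the single hole $\R^0$. An element of $\cD_n$ is a tuple $u=(I;u_1,\dots,u_k)$ with $k\ge0$. Here $I=I(u)\subset\R$ is a union of disjoint compact intervals $I_0<\dots<I_k$, which may be points, and $u_i\in\cD_{n-1}$ labels the open \emph{gap} $J_i$ between $I_{i-1}$ and $I_i$. We set
\[
K(u)=(I\times\R^{n-1})\cup\bigcup_iJ_i\times K(u_i),\qquad H(u)=\{J_i\times h\mid 1\le i\le k,\ h\in H(u_i)\}.
\]
We declare $v\le u$ if $I(v)\subset I(u)$, and $v_j\le u_i$ whenever the $i$-th gap of $u$ lies in the $j$-th gap of $v$.
\end{definition}

For $n=2$ one sees vertical walls, with each column between two of them divided by horizontal walls. Let $\hK(u)$ be the union of $K(u)$ and all holes. Inductions on $n$ show that $\partial h\subset K(u)$ for $h\in H(u)$, and that $v\le u$ implies $K(v)\subset K(u)$ and $\hK(v)\subset\hK(u)$. So the holes of $v$ are components of $\R^n\setminus K(v)$, and a hole of $u\ge v$ either lies in a hole of $v$ or misses $\hK(v)$. Sending it to that hole or to the base point makes $u\mapsto H(u)_+$ a functor on $\cD_n^\op$.

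We need two constructions. For an open box $h=(a,a')\times h'$, put $b(h)=(\{a,a'\};b(h'))$. Its only hole is $h$, and $b(h)\le u$ whenever $h\in H(u)$. For $v\le u$, let $u|_v$ have the intervals $I(u)\cap\conv I(v)$, and label a gap $J_i$ of $u$ lying in the $j$-th gap of $v$ by $u_i|_{v_j}$. Again by induction:
\begin{itemize}
\item $v\le u|_v\le u$ and $(u|_v)|_v=u|_v$, and $u|_v$ is monotone in both $u$ and $v$;
\item the holes of $u|_v$ are the holes of $u$ that lie in a hole of $v$.
\end{itemize}
We say that $u$ \emph{refines} $v$ if $u|_v=u$.

\begin{lemma}[Appendix~\ref{appwalls}]\label{lemwalls}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The space $\hK(u)$ is contractible.
\item If $v\le u$ and every hole of $u$ lies in a hole of $v$, then $\hK(v)\cap K(u)$ is a strong deformation retract of $K(u)$.
\item If moreover every hole of $v$ contains exactly one hole of $u$, then so is $K(v)$.
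\item If $u$ has a single hole $h$, then $\partial h$ is a strong deformation retract of $K(u)$.
\end{enumerate}
\end{lemma}

\subsection{Algebras as functors on wall systems}\label{secalgwalls}

Let $\cD_n^T\to\cD_n^\op$ be the left fibration classified by the presheaf $T^K:u\mapsto\Map(K(u),T)$. It is modeled by the internal category with objects $(u,\xi:K(u)\to T)$ and one morphism $(u,\xi)\to(v,\xi|_{K(v)})$ for each $v\le u$. We drop such restrictions from the notation. There is a strict internal functor
\[
f:\cD_n^T\to(\cO^T)^\otimes,\qquad f(u,\xi)=\bigl(\overline h,\xi|_{\partial h}\bigr)_{h\in H(u)} .
\]
For $v\le u$, its operation at $h\in H(v)$ consists of the inclusions $\overline{h'}\subset\overline h$ of the holes $h'$ of $u$ lying in $h$, and of the restriction of $\xi$ to their complement in $\overline h$. This complement is contained in $K(u)$.

An $\cO^T$-algebra in spaces is the same as a functor $(\cO^T)^\otimes\to\Spc$ whose value on a tuple is, via the inert maps, the product of its values on the entries \cite[Proposition~2.4.2.5]{HA}.

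\begin{proposition}\label{propwalls}
Restriction along $f$ identifies $\Alg_{\cO^T}(\Spc)$ with the $\infty$-category of functors $F:\cD_n^T\to\Spc$ satisfying the following conditions.
\begin{enumerate}[label=(M\arabic*)]
\item The map $F(u,\xi)\to\prod_{h\in H(u)}F(b(h),\xi)$ is an equivalence for all $(u,\xi)$.
\item If $v\le u$ have one hole each and these holes are nested, then $F(u,\xi)\to F(v,\xi)$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
The restriction of an algebra satisfies (M1) because $f$ sends $b(h)\le u$ to an inert map. It satisfies (M2) by Lemma~\ref{lemunary}. Conversely, let $F$ satisfy both conditions. We compute its right Kan extension $f_*F(x)=\lim_{x/f}F$ at $x=(B_i,\varphi_i)_{i\in R}$.

Let $\cP$ be the poset of pairs $(u,\alpha:R_+\to H(u)_+)$, with an arrow $(u',\alpha')\to(u,\alpha)$ if $u\le u'$ and $\alpha'$ induces $\alpha$. Put $R_\alpha=\alpha^{-1}H(u)$. The projection $x/f\to\cP$ is a left fibration. By Lemma~\ref{lemfib}(a) its fiber $M(u,\alpha)$ is a strict fiber product. It is the space of configurations $g$ of the bodies $B_i$, $i\in R_\alpha$, with $g_i(B_i)\subset\overline{\alpha(i)}$, together with a map
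\[
\hK(u)\setminus g:=\hK(u)\setminus\textstyle\bigcup_ig_i(\mathring B_i)\to T
\]
that restricts to $\varphi_i$ along $g_i$. Arrows of $\cP$ act by restriction. Taking centers gives a natural map from $M(u,\alpha)$ to the space $\Conf(u,\alpha)$ of injections $z:R_\alpha\to\R^n$ with $z_i\in\alpha(i)$. By Lemma~\ref{lemfib}(b) and (c), its homotopy fiber at the centers of a separated $g$ is
\begin{equation}\label{eqfiber}
\Map_{\underline\varphi}(\hK(u)\setminus g,T),
\end{equation}
the space of maps with the prescribed values $\varphi_i$.

Let $\cJ\subset x/f$ be the full subcategory on which $\alpha$ is inert, so that every hole contains exactly one body. Let $\cJ^1\subset\cJ$ be the full subcategory on which $u$ has exactly one hole.
\begin{enumerate}
\item \emph{The limits of $F$ over $x/f$ and over $\cJ$ agree.}
By Quillen's Theorem~A \cite[Theorem~4.1.3.1]{HTT}, we must show that $\cJ_{/y}$ is contractible for each $y\in M(u,\alpha)$. Let $Q'$ be the poset of arrows $(u',\alpha')\to(u,\alpha)$ with $\alpha'$ inert. The homotopy type of $\cJ_{/y}$ is the fiber over $y$ of $\colim_{Q'}M\to M(u,\alpha)$, so we must show that this map is an equivalence.

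Let $Q\subset Q'$ be the subposet where $u'$ refines $u$. The inclusion has the left adjoint $u'\mapsto u'|_u$, so it is cofinal and we may replace $Q'$ by $Q$. For $(u',\alpha')\in Q$ we have $R_{\alpha'}=R_\alpha$. If $g$ is a separated configuration in the holes of $u'$, then $\hK(u')\setminus g$ is the union of the closed sets $\hK(u)\setminus g$ and $K(u')$, which meet in $\hK(u)\cap K(u')$. By Lemma~\ref{lemwalls}(b) it deformation retracts onto $\hK(u)\setminus g$. Comparing the fibers \eqref{eqfiber}, we obtain
\[
M(u',\alpha')\simeq M(u,\alpha)\times_{\Conf(u,\alpha)}\Conf(u',\alpha').
\]
Colimits of spaces are stable under base change. It therefore suffices to check the hypothesis of (SvK) for the open subsets $\Conf(u',\alpha')\subset\Conf(u,\alpha)$ indexed by $Q$.

Let $z\in\Conf(u,\alpha)$ have image $Y$, and let $Y_t\subset\R^{n-1}$ be the slice of $Y$ with first coordinate $t$. For small $\varepsilon>0$ define $u_Y^\varepsilon$ recursively as follows. Remove from $\conv I(u)$ the intervals $(t-\varepsilon,t+\varepsilon)$ with $Y_t\neq\emptyset$. If such a $t$ lies in the $j$-th gap of $u$, label the gap around $t$ by $(u_j)^\varepsilon_{Y_t}$. Then $u_Y^\varepsilon$ refines $u$, and its holes are small cubes around the points of $Y$. If $u'$ refines $u$ and the holes of $u'$ cover $Y$, then $u'\le u_Y^\varepsilon$ for all small $\varepsilon$, by induction and because $I(u')$ is closed. Hence $\{(u',\alpha')\in Q\mid z\in\Conf(u',\alpha')\}$ is cofiltered, and in particular contractible.

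\item \emph{The limits of $F$ over $\cJ$ and over $\cJ^1$ agree.}
Let $y\in\cJ$ lie over $(u,\xi)$. Since $x/f\to\cD_n^\op$ is a left fibration, $\cJ^1_{y/}$ is equivalent to $\coprod_{h\in H(u)}P_h^\op$. Here $P_h$ is the poset of those $v\le u$ that have a single hole, containing $h$ and no other hole of $u$. The natural zigzag $v\le u|_v\ge b(h)$ contracts $P_h$. By (M2), $F$ inverts all arrows of $P_h$. So the limit of $F$ over $\cJ^1_{y/}$ is $\prod_hF(b(h),\xi)$, and (M1) says that $F|_{\cJ}$ is right Kan extended from $\cJ^1$.

\item \emph{The category $\cJ^1$ is a disjoint union of contractible categories $\cJ_i$, $i\in R$.}
Let $\cJ_i$ be the part where the hole contains $B_i$. It is a left fibration over the opposite of the poset $\cD^1$ of wall systems with one hole, ordered by the relations in (M2). Its fibers $M(u,\alpha)$ are contractible. Indeed, $\Conf(u,\alpha)$ is a box, and \eqref{eqfiber} is contractible because $\hK(u)\setminus g$ deformation retracts onto $g_i(\partial B_i)$ by Lemma~\ref{lemwalls}(d).

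To see that $\cD^1$ is contractible, apply (SvK) to the map sending $u\in(\cD^1)^\op$ to its hole in $\R^n$. For $z\in\R^n$ define recursively
\[
w_z^\varepsilon=\bigl(\{t\mid\varepsilon\le|t-z_1|\le1/\varepsilon\};\ w^\varepsilon_{(z_2,\dots,z_n)}\bigr).
\]
Each $u\in\cD^1$ whose hole contains $z$ lies below $w_z^\varepsilon$ for all small $\varepsilon$. So these $u$ form a directed poset, and (SvK) applies.
\end{enumerate}
By (M2), $F$ inverts all arrows of $\cJ_i$. The three steps therefore show that
\[
f_*F(x)\to\textstyle\prod_{i\in R}F(c_i)
\]
is an equivalence for any choice of objects $x\to f(c_i)$ of $\cJ_i$. Applying this to $x$ and to its entries shows that $f_*F$ is an algebra. Applying it to $x=f(c)$ shows that the counit $f^*f_*F\to F$ is an equivalence at all $c$ with one hole, and hence everywhere by (M1). Finally, $f^*$ is conservative on algebras, because every color is equivalent to some $f(b(h),\xi)$ by Lemmas~\ref{lemunary} and \ref{lemwalls}(d). So the unit is an equivalence as well.
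\end{proof}

\section{Higher categorical algebras over $E_n^T$}\label{sechigher}

\subsection{Wall systems as pasting diagrams}\label{sectheta}

We recall the category $\Theta_n$ following \cite{Berger} and \cite[Section~2]{Haugseng}. The category $\Theta_0$ is a point. The objects of $\Theta_n$ are the symbols $[k](\theta_1,\dots,\theta_k)$ with $\theta_i\in\Theta_{n-1}$. A morphism $[l](\theta'_1,\dots,\theta'_l)\to[k](\theta_1,\dots,\theta_k)$ consists of a monotone map $\delta:[l]\to[k]$ and morphisms $\phi_{ji}:\theta'_j\to\theta_i$ for $\delta(j-1)<i\le\delta(j)$. It is \emph{inert} if $\delta$ includes a subinterval and all $\phi_{ji}$ are inert. It is \emph{active} if $\delta$ preserves the endpoints and all $\phi_{ji}$ are active. Every morphism is uniquely an active one followed by an inert one.

Put $C_0=[0]$ and $C_d=[1](C_{d-1})$. The \emph{cells} of $\theta$ are the inert maps $e:C_{|e|}\to\theta$. They form a finite contractible poset. For $\theta=[k](\theta_1,\dots,\theta_k)$ it consists of the vertices $0,\dots,k$ and the pairs $(i,e)$ with $e$ a cell of $\theta_i$. A presheaf $X$ is \emph{Segal} if $X(\theta)\to\lim_eX(C_{|e|})$ is always an equivalence. We write $\iota:\Theta_{n-1}\to\Theta_n$ for the full inclusion of the objects without $n$-cells, and we regard spaces as constant presheaves.

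Define $\tau:\cD_n\to\Theta_n$ by $\tau(I;u_1,\dots,u_k)=[k](\tau u_1,\dots,\tau u_k)$. A relation $v\le u$ goes to the map $\delta:\pi_0I(v)\to\pi_0I(u)$ together with the maps $\tau(v_j\le u_i)$. This makes sense because the $i$-th gap of $u$ lies in the $j$-th gap of $v$ exactly if $\delta(j-1)<i\le\delta(j)$. The $n$-cells of $\tau u$ are the maps $\tau(b(h)\le u)$ for $h\in H(u)$.

\begin{lemma}\label{lemloc}
The functor $\tau^*$ on presheaves of spaces is fully faithful. Its image consists of the presheaves that invert all relations sent by $\tau$ to identities.
\end{lemma}

\begin{proof}
Let $N_k$ be the poset of tuples $[a_1,b_1]<\dots<[a_k,b_k]$ of compact intervals, ordered by componentwise inclusion. Given a finite subposet, choose $c$ with $c+k$ to the left of all intervals that occur. For $j=1,\dots,k$ in turn, enlarge the $j$-th interval to $[c+j,b_j]$ and then shrink it to $\{c+j\}$. This connects the inclusion of the subposet to a constant map by natural transformations, so $N_k$ is contractible. The fiber $\cD_\theta$ of $\tau$ over $\theta=[k](\theta_1,\dots,\theta_k)$ is $N_{k+1}\times\prod_i\cD_{\theta_i}$. By induction it is contractible.

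For $\phi=(\delta,\phi_{ji}):\tau v\to\theta$, let $\cD_{v,\phi}\subset\cD_\theta$ consist of the $u\ge v$ inducing $\phi$. This poset is also a product. The factor for the $i$-th gap is $\cD_{v_j,\phi_{ji}}$ if $\delta(j-1)<i\le\delta(j)$ for some $j$, and $\cD_{\theta_i}$ otherwise. The remaining factor consists of the sets $I\supset I(v)$ inducing $\delta$. Shrink each component of $I$ that meets $I(v)$ to the convex hull of its intersection with $I(v)$. This deforms the factor onto a product of posets isomorphic to various $N_l$. So $\cD_{v,\phi}$ is contractible by induction.

By Theorem~A, $\cD_\theta$ is therefore cofinal in $\tau/\theta$, and $\tau_*X(\theta)$ is the limit of $X$ over $\cD_\theta^\op$. If $X$ inverts the stated relations, this limit is $X(u)$ for any $u\in\cD_\theta$. So the counit $\tau^*\tau_*X\to X$ is an equivalence. Since $\tau$ is surjective on objects, $\tau^*$ is conservative, and the unit is an equivalence too.
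\end{proof}

\subsection{Segal description of $E_n^T$-algebras}

\begin{lemma}\label{lemcosk}
If $Y$ is a Segal presheaf on $\Theta_{n-1}$, then $\iota_*Y(\theta)\simeq\lim_{|e|<n}Y(C_{|e|})$, where $e$ runs over cells of $\theta$. In particular $\iota_*Y$ is Segal. Moreover $T^K\simeq\tau^*\iota_*T$, naturally in $T$.
\end{lemma}

\begin{proof}
If the source of an active map has no $n$-cells, neither has its target. The active-inert factorization thus makes the inert maps a reflective, hence cofinal, subcategory of $\iota/\theta$. On this subcategory $Y$ is right Kan extended from the cells. This gives the formula. It says that the restriction of $\iota_*Y$ to inert maps is right Kan extended from $C_0,\dots,C_{n-1}$, which implies the Segal condition.

By Lemmas~\ref{lemwalls}(c) and \ref{lemloc} we have $T^K\simeq\tau^*V$ for a unique presheaf $V$. Constant maps define $T\to V$, which is an equivalence on $\Theta_{n-1}$ by Lemma~\ref{lemwalls}(a). It remains to show that $V\to\iota_*\iota^*V$ is an equivalence.

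Lift the diagram of cells of $\tau u$ to wall systems $u^e\le u$ by putting $u^j=(I_j)$ for a vertex $j$, and $u^{(i,e)}=(I_{i-1}\cup I_i;u_i^e)$. By the formula, the map in question is
\[
\Map(K(u),T)\to\lim_{|e|<n}\Map(K(u^e),T).
\]
The sets $K(u^e)$ are subcomplexes of a triangulation of $K(u)$. For each $z\in K(u)$ there is a least cell $e$ with $z\in K(u^e)$, and $|e|<n$. It is the vertex $j$ if $z_1\in I_j$, and it is found by induction if $z_1$ lies in a gap. Computing the homotopy colimit one simplex at a time gives $\colim_{|e|<n}K(u^e)\simeq K(u)$, as needed.
\end{proof}

\begin{proposition}\label{propsegal}
The $\infty$-category $\Alg_{E_n^T}(\Spc)$ is equivalent to that of Segal presheaves $X$ on $\Theta_n$ with an equivalence $\iota^*X\simeq T$. The values of the algebra are the fibers of
\[
X(C_n)\to\iota_*T(C_n)\simeq\Map(\sph^{n-1},T).
\]
For a map $S\to T$, restriction along $E_n^S\to E_n^T$ corresponds to $X\mapsto X\times_{\iota_*T}\iota_*S$.
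\end{proposition}

\begin{proof}
Passing to total spaces identifies functors $F:\cD_n^T\to\Spc$ with presheaves $X\to T^K$ on $\cD_n$. Assume (M1). We claim that (M2) holds if and only if $X$ descends to $\Theta_n$. By Lemma~\ref{lemwalls}(c), $T^K$ inverts all relations used below, so it does not matter whether we test equivalences on $F$ or on $X$.

Suppose (M2) holds and $\tau(v\le u)$ is an identity. Then inclusion is a bijection between the holes $h'$ of $u$ and the holes $h$ of $v$. Put $w_h=u|_{b(h)}$, so that $b(h')\le w_h\ge b(h)$. By (M1) for $u$ and (M2), both maps
\[
F(u,\xi)\to\textstyle\prod_hF(w_h,\xi)\to\prod_hF(b(h),\xi)
\]
are equivalences. By (M1) for $v$, so is $F(u,\xi)\to F(v,\xi)$. Hence $X$ descends by Lemma~\ref{lemloc}.

Conversely, suppose $X$ descends. If $\theta=[k](\theta_1,\dots,\theta_k)$ has a single $n$-cell, lying over $\theta_i$, define $p_\theta:\theta\to C_n$ recursively by $p_{\theta_i}$ and the map $[k]\to[1]$ that jumps between $i-1$ and $i$. For $v\le u$ as in (M2) we have $p_{\tau u}\circ\tau(v\le u)=p_{\tau v}$. In particular $p_{\tau u}$ is a retraction of $\tau(b(h)\le u)$, which $X$ inverts by (M1). So $X$ inverts all $p_\theta$, and (M2) follows.

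By Proposition~\ref{propwalls} and Lemmas~\ref{lemunary}, \ref{lemloc} and \ref{lemcosk}, algebras are thus the presheaves $X\to\iota_*T$ on $\Theta_n$ for which
\[
X(\theta)\to\iota_*T(\theta)\times_{\prod\iota_*T(C_n)}\textstyle\prod X(C_n)
\]
is always an equivalence. The products run over the $n$-cells of $\theta$. For $\theta$ without $n$-cells this says that the adjoint map $\iota^*X\to T$ is an equivalence. Given that, the target is $\lim_eX(C_{|e|})$ by Lemma~\ref{lemcosk}, since the $n$-cells are maximal. So the remaining conditions say that $X$ is Segal.

Finally, $f$ is strictly natural in $T$, and restriction along $\cD_n^S\to\cD_n^T$ is pullback of total spaces along $S^K\to T^K$. This proves the last claim.
\end{proof}

\subsection{The delooping theorem}\label{secdeloop}

We model $\Cat_N$ by complete Segal presheaves on $\Theta_N$ \cite{Rezk}, so that $\Cat_0=\Spc$. The morphism objects of a Segal presheaf on $\Theta_N$ are Segal presheaves on $\Theta_{N-1}$, and they are complete if it is. A map is \emph{$0$-surjective} if it is essentially surjective. It is \emph{$k$-surjective} if in addition it is $(k-1)$-surjective on all morphism objects. For maps of spaces this means $k$-connected. A \emph{Dwyer--Kan equivalence} is an equivalence if $N=0$, and otherwise an essentially surjective map that is a Dwyer--Kan equivalence on all morphism objects. We use two known facts.
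\begin{enumerate}[label=(F\arabic*)]
\item Segal presheaves on $\Theta_{n+m}$ are equivalent to presheaves $X$ on $\Theta_n\times\Theta_m$ that are Segal in each variable and for which $X(\theta,-)$ is constant when $\theta\in\Theta_{n-1}$ \cite{Haugseng}. The $n$-fold iterated morphism objects are the fibers of $X(C_n,-)\to\iota_*\iota^*X(C_n)$, where $\iota$ acts on the first variable.
\item The inclusion of $\Cat_N$ into Segal presheaves has a left adjoint $L$, and the maps inverted by $L$ are exactly the Dwyer--Kan equivalences. See \cite{Tuominen} for this form, and \cite[Theorem~8.18]{BR} for the step in a single dimension.
\end{enumerate}

\begin{theorem}\label{thmdeloop}
For every space $T$ and all $n\ge1$, $m\ge0$ there is an adjunction
\[
\mathsf B_T^n:\Alg_{E_n^T}(\Cat_m)\rightleftarrows(\Cat_{n+m})_{T/}:\Omega_T^n .
\]
The value of $\Omega_T^n\cX$ at $\varphi:\sph^{n-1}\to T$ is the $(\infty,m)$-category of $n$-morphisms of $\cX$ with boundary $\varphi$. The left adjoint $\mathsf B^n_T$ is fully faithful, and its image consists of the $(n-1)$-surjective functors $T\to\cX$. For $i:S\to T$ there is a natural equivalence $i^*\Omega_T^n\cX\simeq\Omega_S^n\cX$.
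\end{theorem}

\begin{proof}
An algebra in $\Cat_m$ is a functor $\Theta_m^\op\to\Alg_{E_n^T}(\Spc)$ that is a complete Segal presheaf at each color. By Proposition~\ref{propsegal} this is a presheaf $X$ on $\Theta_n\times\Theta_m$, Segal in the first variable and with an equivalence $T\simeq\iota^*X$, such that the fibers of $X(C_n,-)\to\iota_*T(C_n)$ are complete Segal presheaves. Then $X(C_n,-)$ is Segal, because it has Segal fibers over a constant presheaf. Each $X(\theta,-)$ is a limit of copies of it and of constant presheaves, so it is Segal too. Since $[0]$ is terminal, a map $T\to\iota^*X$ is the same as a map $T\to X$.

By (F1) we can therefore identify $\Alg_{E_n^T}(\Cat_m)$ with a full subcategory of the Segal presheaves on $\Theta_{n+m}$ under $T$. It consists of those $X$ for which $T\to\iota^*X$ is an equivalence and all $n$-fold morphism objects are complete. Define
\[
\mathsf B_T^nX=LX,\qquad \Omega_T^n\cX=\cX\times_{\iota_*\iota^*\cX}\iota_*T .
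\]
The pullback is Segal by Lemma~\ref{lemcosk}, and $\iota^*\Omega_T^n\cX\simeq T$ because $\iota$ is fully faithful. The projection $p:\Omega_T^n\cX\to\cX$ induces equivalences on $n$-fold morphism objects. So $\Omega^n_T\cX$ is an algebra with the stated values. For an algebra $X$ the object $\iota^*X$ is initial under $T$, whence
\[
\Map_{T/}(X,\Omega_T^n\cX)\simeq\Map_{T/}(X,\cX)\simeq\Map_{T/}(LX,\cX).
\]
This is the adjunction.

By (F2), $X\to LX$ is a Dwyer--Kan equivalence on $n$-fold morphism objects. These are complete on both sides, so it is an equivalence on them. The unit $X\to\Omega_T^nLX$ is therefore an equivalence at $C_n$ as well as on $\Theta_{n-1}$. By the Segal condition it is an equivalence, and $\mathsf B_T^n$ is fully faithful.

The counit at $\cX$ is $Lp$. As $p$ is an equivalence on $n$-fold morphism objects, (F2) shows that the counit is an equivalence exactly if $p$ is $(n-1)$-surjective. This condition involves the source of $p$ only through its cells of dimension less than $n$, which are those of $T$. So it holds exactly if $T\to\cX$ is $(n-1)$-surjective. The last claim follows from Proposition~\ref{propsegal} by pasting pullbacks.
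\end{proof}

For $m\ge0$, an $(\infty,m+2)$-category is a weak $(m+2)$-category if and only if its $2$-fold morphism objects are weak $m$-categories. If $BG\to\cX$ is $1$-surjective, each of these objects is equivalent to a value of $\Omega^2_{BG}\cX$. This gives the $(\infty,1)$-categorical form of \cite[Hypothesis~1.5]{JPR}.

\begin{corollary}\label{corjpr}
For every group $G$ and every $m\ge0$, the $(\infty,1)$-category of $E_2^G$-algebras in weak $m$-categories is equivalent to that of weak $(m+2)$-categories with a $1$-surjective functor from $BG$.
\end{corollary}

\section{Presentations for non-aspherical targets}

\subsection{Change of target}\label{secchange}

We first recall enveloping operads (compare \cite{BM}) in the form we need. The nullary operations of an $\infty$-operad $\cP$ form its initial algebra in spaces. Restricting this algebra along a map $\cO\to\cP$ defines a functor from $\infty$-operads under $\cO$ to $\Alg_{\cO}(\Spc)$. Both $\infty$-categories are presentable. The functor preserves limits and filtered colimits, because these are computed on spaces of operations. So it has a left adjoint $A\mapsto\cO[A]$. For any symmetric monoidal $\infty$-category $\cV$ we get
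\begin{equation}\label{eqenv}
\Alg_{\cO[A]}(\cV)\simeq\bigl\{X\in\Alg_\cO(\cV)\text{ with a map of $\cO$-algebras }A\to\Map_\cV(\mathbf 1,X)\bigr\}.
\end{equation}
On spaces of objects this is the adjunction. On chains of $k$ morphisms it is the adjunction for $\operatorname{Fun}([k],\cV)$, where $\Map(\mathbf 1,X_\bullet)\simeq\Map_\cV(\mathbf 1,X_0)$.

The next lemma is a standard consequence of the formula for free algebras \cite[Section~3.1.3]{HA}.

\begin{lemma}\label{lemdetect}
An essentially surjective map $j:\cO\to\cP$ of $\infty$-operads is an equivalence if it induces an equivalence on algebras in $\Spc$. If all spaces of operations are $1$-truncated, algebras in $\Grpd$ suffice.
\end{lemma}

\begin{proof}
The free $\cO$-algebra $X$ on $r$ generators of colors $c_1,\dots,c_r$ has values
\[
X(d)=\coprod_{k_1,\dots,k_r\ge0}\cO(c_1^{k_1},\dots,c_r^{k_r};d)_{h(\Sigma_{k_1}\times\dots\times\Sigma_{k_r})} .
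\]
The algebra $j_!X$ is free on generators of colors $jc_1,\dots,jc_r$. The unit $X\to j^*j_!X$ is an equivalence and respects these decompositions. On the summand $k_1=\dots=k_r=1$ it is the map induced by $j$ on operations. For groupoids, apply $1$-truncation to the formula.
\end{proof}

For $i:S\to T$, let $\Omega^n(T,S)$ be the $E_n^S$-algebra of nullary operations of $E_n^T$. Its value at $\varphi:\sph^{n-1}\to S$ is the space of maps $\disk^n\to T$ extending $i\varphi$.

\begin{theorem}\label{thmenv}
The counit $E_n^S[\Omega^n(T,S)]\to E_n^T$ is an equivalence of $\infty$-operads if and only if $i$ is $(n-1)$-connected. In this case an $E_n^T$-algebra in any symmetric monoidal $\infty$-category $\cV$ is the same as an $E_n^S$-algebra $X$ in $\cV$ with an algebra map $\Omega^n(T,S)\to\Map_\cV(\mathbf 1,X)$.
\end{theorem}

\begin{proof}
Write $A=\Omega^n(T,S)$, and let $i$ be $(n-1)$-connected. Every map $\sph^{n-1}\to T$ lifts to $S$ up to homotopy, so the counit is essentially surjective by Lemma~\ref{lemunary}. On algebras in spaces it induces the functor
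\begin{equation}\label{eqcoslice}
\Alg_{E_n^T}(\Spc)\to\Alg_{E_n^S}(\Spc)_{A/}
\end{equation}
that applies $i^*$ to the map out of the initial algebra.

A functor $T\to\cX$ is $(n-1)$-surjective if and only if its composite with $i$ is. This follows by induction on $n$, because every object of $T$ is equivalent to one from $S$, and $i$ is $(n-2)$-surjective on morphism spaces when $n\ge2$. Let $\mathcal K_T\subset(\Cat_n)_{T/}$ be the full subcategory of $(n-1)$-surjective functors. Theorem~\ref{thmdeloop} with $m=0$ identifies \eqref{eqcoslice} with the functor $\mathcal K_T\to(\mathcal K_S)_{i/}$ given by precomposition. By what we just showed, this is a restriction of the equivalence $(\Cat_n)_{T/}\simeq((\Cat_n)_{S/})_{i/}$ to corresponding full subcategories. So \eqref{eqcoslice} is an equivalence. Now apply Lemma~\ref{lemdetect} and \eqref{eqenv}.

For the converse, factor an arbitrary $i$ as an $(n-1)$-connected map $S\to T'$ followed by a map $T'\to T$ with $(n-2)$-truncated homotopy fibers. The second map has contractible spaces of lifts against $\sph^{n-1}\subset\disk^n$, so $\Omega^n(T',S)\simeq A$. By the first part, the counit is identified with $E_n^{T'}\to E_n^T$. If this is an equivalence, then so is $\Map(\sph^{n-1},T')\to\Map(\sph^{n-1},T)$ by Lemma~\ref{lemunary}. Then its retract $T'\to T$ is a weak equivalence, and $i$ is $(n-1)$-connected.
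\end{proof}

\subsection{Generators and relations for $\Pi E_2^T$}\label{secgenrel}

Complements of little $2$-disks are connected, so $E_2^T$ is the disjoint union of the operads of the path components of $T$. We therefore assume that $T$ is path connected. Choose a group $G$ and a map $i:BG\to T$ that is surjective on $\pi_1$. Such a choice always exists, for instance with $G$ free. For $g\in G$ let $\widehat g:\sph^1\to BG$ be the based loop representing $g$ chosen in \cite{MW}. We use two further known facts.
\begin{enumerate}[label=(F\arabic*),start=3]
\item There is an equivalence $\Phi:\PBr^G\to\Pi E_2^G$ of groupoid-valued operads, given on colors by $g\mapsto\widehat g$ \cite[Theorem~4.11]{MW}. The objects of $\PBr^G$ are freely generated by a unit $\mathbf 1$ of neutral color, products $\otimes:(g,h)\to gh$ and actions $h.(-):g\to hgh^{-1}$. Its morphisms are generated by the structure isomorphisms of a braided $G$-crossed category, subject to their axioms. Its strict categorical algebras are the braided $G$-crossed categories.
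\item Let $\mathsf P$ be a groupoid-valued operad whose objects are freely generated by a set of operations. Then $\Alg_{\mathsf P}(\Cat)$ is the $(2,1)$-category of strict algebras, pseudomorphisms and invertible transformations. This is rectification \cite{PS} combined with \cite{Lack}. A pseudomorphism is a family of functors with a natural isomorphism for each generating operation, compatible with the generating isomorphisms.
\end{enumerate}
The pseudomorphisms of $\PBr^G$-algebras are the braided $G$-crossed functors.

Through $\Phi$, the groupoids
\[
\cA(i)_g=\Pi\bigl\{\xi:\disk^2\to T\ \big|\ \xi|_{\sph^1}=i\widehat g\bigr\},\qquad g\in G,
\]
form a braided $G$-crossed category $\cA(i)=\Phi^*\Pi\,\Omega^2(T,BG)$. Its isomorphism classes form the group $\pi_2(T,BG)$, graded by the boundary map to $G$. Its automorphism groups are isomorphic to $\pi_3(T)$. Categorical groups of this kind were studied in \cite{CM}. To allow for small models, we fix any braided $G$-crossed equivalence $J_0:\cA\to\cA(i)$.

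\begin{definition}
The $G$-colored operad $\PBr^{G,\cA}$ is obtained from $\PBr^G$ by adjoining a nullary operation $[a]$ of color $g$ for each $a\in\cA_g$, and isomorphisms
\[
[s]:[a]\to[a'],\qquad\mu_{a,b}:[a]\otimes[b]\to[a\otimes b],\qquad\nu_{h,a}:h.[a]\to[h.a],\qquad\eta:\mathbf 1\to[\mathbf 1]
\]
for all morphisms $s:a\to a'$ and objects $a,b$ of $\cA$ and all $h\in G$. For an object $w$ of $\PBr^G$, the isomorphisms $\mu,\nu,\eta$ compose to $\mu^w_{\underline a}:w([a_1],\dots,[a_r])\to[w(a_1,\dots,a_r)]$. We impose the following relations.
\begin{enumerate}[label=(T\arabic*)]
\item $[s's]=[s'][s]$, and $\mu$ and $\nu$ are natural in the objects of $\cA$.
\item $[\kappa_{\underline a}]\circ\mu^w_{\underline a}=\mu^{w'}_{\underline a}\circ\kappa_{[a_1],\dots,[a_r]}$ for each generating isomorphism $\kappa:w\to w'$ of $\PBr^G$.
\end{enumerate}
\end{definition}

For example, for the braiding $c$ and $a\in\cA_g$, relation (T2) reads
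\[
[c_{a,b}]\circ\mu_{a,b}=\mu_{g.b,a}\circ(\nu_{g,b}\otimes\id)\circ c_{[a],[b]} .
\]
The relations say precisely that $[-]$ is a braided $G$-crossed functor. The groupoids $\cA(i)_g$ consist of nullary operations of $\Pi E_2^T$. So $\Phi$, $i$ and $J_0$ define an operad map
\[
\Psi:\PBr^{G,\cA}\to\Pi E_2^T,\qquad g\mapsto i\widehat g,\quad[a]\mapsto J_0(a),\quad [s]\mapsto J_0(s),
\]
which sends $\mu,\nu,\eta$ to the structure isomorphisms of $J_0$.

\begin{theorem}\label{thmpres}
For every path connected space $T$ and every $\pi_1$-surjective map $i:BG\to T$, the map $\Psi$ is an equivalence of operads in groupoids.
\end{theorem}

\begin{proof}
Every loop in $T$ is freely homotopic to some $i\widehat g$, so $\Psi$ is essentially surjective. The objects of $\PBr^{G,\cA}$ are freely generated, so (F4) applies to it. An algebra is a braided $G$-crossed category $\cC$ with a braided $G$-crossed functor $J:\cA\to\cC$. A pseudomorphism $(\cC,J)\to(\cC',J')$ is a braided $G$-crossed functor $U:\cC\to\cC'$ with isomorphisms $J'a\cong UJa$. Their compatibility with $[s],\mu,\nu,\eta$ says that they form an isomorphism $J'\cong UJ$ of braided $G$-crossed functors. Transformations are required to respect it. Hence
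\[
\Alg_{\PBr^{G,\cA}}(\Grpd)\simeq\Alg_{\PBr^G}(\Grpd)_{\cA/} .
\]
An operad and its $1$-truncation have the same algebras in $\Grpd$. Under these identifications $\Psi^*$ is, by its construction, the composite
\[
\Alg_{E_2^T}(\Grpd)\to\Alg_{E_2^G}(\Grpd)_{\Pi\Omega^2(T,BG)/}\xrightarrow{\ \Phi^*\ }\Alg_{\PBr^G}(\Grpd)_{\cA(i)/}\xrightarrow{\ J_0^*\ }\Alg_{\PBr^G}(\Grpd)_{\cA/} .
\]
The first arrow is an equivalence by Theorem~\ref{thmenv}, since $i$ is $1$-connected. The second is one by (F3), and the third because $J_0$ is an equivalence. Lemma~\ref{lemdetect} finishes the proof.
\end{proof}

Applying (F4) once more, we obtain the classification of categorical algebras.

\begin{theorem}\label{thmcat}
For $T$ and $i$ as above, $\Psi$ induces an equivalence of $(2,1)$-categories
\[
\{\text{categorical $E_2^T$-algebras}\}\simeq
\left\{\begin{array}{c}\text{braided $G$-crossed categories $\cC$ with a}\\ \text{braided $G$-crossed functor }\cA\to\cC\end{array}\right\}.
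\]
\end{theorem}

If $i$ is the identity of $BG$, then $\cA(i)$ is initial and this is the statement of \cite{MW}.

\begin{example}
If $T$ is simply connected, take $G=1$. A categorical $E_2^T$-algebra is then a braided monoidal category with a braided monoidal functor from the braided categorical group $\Pi\Omega^2T$.
\end{example}

\begin{example}\label{excrossed}
Suppose that $\pi_3(T)=0$. Then we may take for $\cA$ Whitehead's crossed module $\partial:\pi_2(T,BG)\to G$, regarded as a discrete braided $G$-crossed category. Its braiding is the Peiffer identity $ab=(\partial a.b)\,a$. A categorical $E_2^T$-algebra is a braided $G$-crossed category $\cC$ with objects $L_a\in\cC_{\partial a}$ for $a\in\pi_2(T,BG)$ and isomorphisms
\[
L_a\otimes L_b\cong L_{ab},\qquad\mathbf 1\cong L_1,\qquad g.L_a\cong L_{g.a}.
\]
These must make $L$ a $G$-equivariant monoidal functor, and they must turn the braiding $L_a\otimes L_b\to\partial a.L_b\otimes L_a$ into the identity of $L_{ab}$.
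\end{example}

\section{Application to topological field theories}

Let $T$ be path connected with $\pi_k(T)=0$ for $k\ge3$. Let $Z$ be a $3$-$2$-$1$-dimensional topological field theory with target $T$ and values in complex $2$-vector spaces. It is shown in \cite[Section~5]{MW} that the values of $Z$ on the circle form a homotopy $E_2^T$-algebra, but the data of such an algebra are not determined there. We can now list them.

\begin{corollary}
Let $i:BG\to T$ be surjective on $\pi_1$. The $E_2^T$-algebra associated with $Z$ is equivalent to the following data: a $\mathbb C$-linear braided $G$-crossed structure on the categories $\cC_g=Z(\sph^1,i\widehat g)$, and invertible objects $L_a\in\cC_{\partial a}$ for $a\in\pi_2(T,BG)$ with isomorphisms as in Example~\ref{excrossed}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmenv} to the $(2,1)$-category $\cV$ of $2$-vector spaces. By (F3), an $E_2^G$-algebra in $\cV$ is a linear braided $G$-crossed category $\cC$. The space $\Map_\cV(\mathbf 1,\cC_g)$ is the maximal subgroupoid of $\cC_g$. So the additional datum is a braided $G$-crossed functor $\cA\to\cC$, which is spelled out in Example~\ref{excrossed}.
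\end{proof}

\appendix
\section{Appendix}

\subsection{Properties of the spaces of operations}\label{appop}

\begin{proof}[Proof of Lemma~\ref{lemfib}]
We use the collar argument of \cite[Appendix~A.1]{MW}. For $t\in[0,1]$, a homotopy $\partial B\times[0,t]\to T$ defines a unary operation on $B$: shrink $B$ about its center by the factor $1-t/2$, and place the homotopy on the resulting collar, running inward or outward as required. For $t=0$ this is an identity. The construction takes continuous families to continuous families, also when $t$ varies.

(a) A horn inclusion is homeomorphic to $P\times\{0\}\subset P\times[0,1]$ for a cube $P$. Suppose we are given a family of operations over $P$ and homotopies of its boundary values. At time $t$, compose the family at the output and at all inputs with the collars that carry these homotopies up to time $t$. This is the required lift.

(b) The same construction with constant homotopies is a homotopy over the target of $q$ from the identity of $W$ to a map into $W^\circ$. This homotopy preserves $W^\circ$.

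(c) Given $g\in E^\circ$, choose smooth functions $\chi_i$ with disjoint compact supports in $\mathring B$ and with $\chi_i=1$ on $g_i(B_i)$. For $g'$ near $g$, the map
\[
x\mapsto x+\textstyle\sum_i\chi_i(x)\bigl(g'_ig_i^{-1}(x)-x\bigr)
\]
is a diffeomorphism that fixes $\partial B$ and carries $g$ to $g'$. So the complements form a fiber bundle over $E^\circ$ with trivialized boundary, and this bundle is trivial over any simplex. A lifting problem for a horn $\Lambda\subset\Delta^k$ then asks to extend a map from $\Lambda\times\comp(g)\cup\Delta^k\times\partial\comp(g)$ to $\Delta^k\times\comp(g)$. The first space is a retract of the second, so this is possible.

Finally, choose a continuous positive function $\varepsilon$ on $\Conf_r(\mathring B)$ such that scaling factors at most $\varepsilon$ give separated configurations. Keep the centers fixed and move each $\lambda_i$ linearly to $\min(\lambda_i,\varepsilon)$, and then to $\varepsilon$. This deforms $E^\circ$ onto a section of the center map.
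\end{proof}

\subsection{Homotopy types of walls}\label{appwalls}

\begin{proof}[Proof of Lemma~\ref{lemwalls}]
All sets involved are finite unions of products of closed intervals, with bounded first coordinate. Inclusions between them are cofibrations, so it suffices to show that the inclusions in question are homotopy equivalences. Such a set $P$ is an iterated double mapping cylinder of finitely many of its slices $P_t\subset\R^{n-1}$. Hence $P\subset P'$ is a homotopy equivalence if every $P_t\subset P'_t$ is. In particular, $P$ is contractible if it projects onto an interval with contractible slices. We use induction on $n$, the case $n=0$ being trivial.

(a) The slices of $\hK(u)$ over $\conv I(u)$ are $\R^{n-1}$ or of the form $\hK(u_i)$.

(b) For $t\in\conv I(v)$, the slice of $\hK(v)\cap K(u)\subset K(u)$ is one of the inclusions
\[
\R^{n-1}\subset\R^{n-1},\qquad\hK(v_j)\subset\R^{n-1},\qquad\hK(v_j)\cap K(u_i)\subset K(u_i).
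\]
These are equivalences by (a) and induction. The labels $u_i$ of gaps outside $\conv I(v)$ have no holes, so there $K(u_i)=\hK(u_i)$ is contractible. Thus the two closed parts of $K(u)$ beyond the endpoints of $\conv I(v)$ are contractible. Each is attached along a hyperplane, so they do not change the homotopy type.

(c) The set $\hK(v)\cap K(u)$ is the union of $K(v)$ and the sets $\overline h\setminus h'$, where $h'$ is the hole of $u$ in $h\in H(v)$. Push each $\overline h\setminus h'$ radially onto $\partial h$ from the center of $h'$, and apply (b).

(d) By (c) we may assume $u=b(h)$. For $h=(a,a')\times h'$, the slices of $\partial h\subset K(b(h))$ are $\overline{h'}\subset\R^{n-1}$ and $\partial h'\subset K(b(h'))$. The first is an equivalence of contractible spaces, and the second is an equivalence by induction.
\end{proof}

\end{document}
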